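\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ro}[1]{#1\otimes\overline{#1}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Sharp spectral regularization in higher-order Fourier analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candela, Gonz\'alez-S\'anchez and Szegedy showed that the quadratic structure of a function on a finite abelian group can be read from the dominant eigenvectors of a denoised matrix. Their theorem concerns the $U^3$-norm and gives no bound for the denoising parameter. We prove it for Gowers norms of every order, with the optimal error and with effective bounds. In the quadratic case we determine how small the parameter $\eps_0$ must be for an eigenvalue threshold $\rho_0$: up to a factor $O(\log^2(1/\rho_0))$, the quantity $\log\log(1/\eps_0)$ equals $\rho_0^{-3/4}$. The proofs are elementary. They rest on an inverse theorem with higher-order characters that has optimal correlation and quasipolynomial complexity.
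\end{abstract}

\maketitle

\section{Introduction}

\noindent Higher-order Fourier analysis, which began with the work of Gowers \cite{G01}, splits a function into a structured part and a part with small uniformity norm. For the $U^2$-norm this is done by keeping the large Fourier coefficients. Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS} proposed an analogous procedure in higher orders, in which one keeps the large eigenvalues of a matrix, and they validated it for the $U^3$-norm using nilspace theory. They left open the higher orders and the choice of the parameters \cite[Remarks 1.3 and 1.4]{CGS}. This paper addresses both questions.

\subsection{Outline of the spectral approach}
Let $Z$ be a finite abelian group. Norms, inner products and matrix products are normalized by the uniform probability measure. Thus $Mf(x)=\E_yM(x,y)f(y)$ for $M\in\mathbb{C}^{Z\times Z}$, and $\|M\|_2$ is the Hilbert--Schmidt norm. The \emph{diagonals} of $M$ are the functions $\D_{M,t}(x)=M(x+t,x)$. Those of the matrix $\ro f(x,y)=f(x)\overline{f(y)}$ are the derivatives $\Delta_tf$. Given a map $K$ on functions, $\K(M)$ is obtained by applying $K$ to every diagonal. The \emph{Fourier denoising operator} $K_\eps$ of \cite{CGS} replaces the modulus $a$ of each Fourier coefficient by $\max(a-\eps,0)$. Equivalently, $K_\eps(g)$ is the minimizer $h$ of $\frac12\|g-h\|_2^2+\eps\|\widehat h\|_{\ell^1}$.

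The main regularity result \cite[Theorem 1.1]{CGS} reads as follows. For each $\rho_0\in(0,1)$ there is $\eps_0>0$ such that every $1$-bounded $f$ admits $\rho\in[\rho_0/2,\rho_0]$ and $\eps\in[\eps_0,1]$ with the following property: the projection $f_{\rm reg}$ of $f$ to the eigenspaces of $\K_\eps(\ro f)$ with eigenvalues at least $\rho$ satisfies $\|f-f_{\rm reg}\|_{U^3}\le2\rho^{3/8}$, and is $\rho$-close in $L^2$ to a function $h$ with dual norm $\|h\|_{U^3}^*=O_\rho(1)$.

To pass to higher orders, we put $\|h\|_{A_1}=\|\widehat h\|_{\ell^1}$ and define recursively
\[
\|M\|_{MA_j}=\max_t\|\D_{M,t}\|_{A_j},\qquad \|h\|_{A_{j+1}}^2=\min\{\|G\|_{MA_j}:G\succeq\ro h\},
\]
where $\succeq$ is the positive semidefinite order. Let $K_{j,\eps}(g)$ be the minimizer of $\frac12\|g-h\|_2^2+\eps\|h\|_{A_j}$ among $1$-bounded functions $h$. It solves a semidefinite program of size $|Z|^{O(j)}$. We work in two settings:
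\begin{itemize}
\item[(B)] $k\ge2$, $\|f\|_\infty\le1$ and $M_\eps=\K_{k-1,\eps}(\ro f)$;
\item[(Q)] $k=2$, $\|f\|_2\le1$ and $M_\eps=\K_\eps(\ro f)$.
\end{itemize}
Setting (Q) is that of \cite{CGS}, without the boundedness assumption. Let $P_{\eps,\rho}$ be the spectral projection of $M_\eps$ for $[\rho,\infty)$. We call $\rho\in[\eta,1]$ \emph{$\eta$-admissible} if $M_\eps$ has no eigenvalue in $(\rho-\eta,\rho+\eta)$. As $\|M_\eps\|_2\le1$, the interval $[\rho_0/2,\rho_0]$ always contains a $(\rho_0^3/20)$-admissible value. We write
\[
\eps(i)=2^{-2^i}\qquad(i=0,1,2,\dots).
\]
The letters $C,c$ denote effective positive constants depending only on $k$, which may vary from line to line.

\subsection{Main results}

\begin{theorem}[Spectral $U^{k+1}$-regularization]\label{thm:reg}
In either setting, let $\eta\in(0,1/2]$. For all but at most $\eta^{-C}$ indices $i$, the following holds with $\eps=\eps(i)$ and every $\eta$-admissible $\rho$. The projection $P=P_{\eps,\rho}$ has rank at most $1/\rho$, and
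\[
\|f-Pf\|_{U^{k+1}}\le\rho^{(k+1)/2^{k+1}}+\eta,\qquad\|Pf\|_{U^{k+1}}^*\le(\eps\rho)^{-1}.
\]
\end{theorem}

\noindent For every $k$, both the exponent and the leading constant $1$ are optimal (Example \ref{ex:sharp}). The theorem gives a doubly exponential bound for $1/\eps_0$. One might hope for a polynomial bound, or for a value of $\eps$ that suits every $f$. The next result and Remark \ref{rem:uniform} rule out both.

\begin{theorem}[The denoising parameter]\label{thm:param}
The following holds in setting \textup{(Q)}.
\begin{enumerate}
\item[(i)] Let $\eta\in(0,1/2]$ and $\theta\in[\eta,1]$. For all but at most $C\theta^{-2}\log^2(1/\eta)$ indices $i$, every $\eta$-admissible $\rho$ satisfies $\|f-P_{\eps(i),\rho}f\|_{U^3}\le\frac32\rho^{3/8}+\theta$.
\item[(ii)] For every integer $J\ge2$ and every $\eta>0$ there are a group $Z$ and a $1$-bounded $f$ such that $\|f-P_{\eps,\rho}f\|_{U^3}\ge cJ^{-1/2}$ for all $\eps\ge\exp(-(3/2)^J)$ and all $\rho\in[\eta,1/(16J)]$.
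\end{enumerate}
Consequently, for small $\rho_0$, the best possible $\eps_0$ in \textup{\cite[Theorem 1.1]{CGS}} satisfies
\[
c\rho_0^{-3/4}\le\log\log(1/\eps_0)\le C\rho_0^{-3/4}\log^2(1/\rho_0).
\]
\end{theorem}

\noindent For the last claim, take $\eta=\rho_0^3/20$, with $\theta=\frac12(\rho_0/2)^{3/8}$ in (i) and $J=\lfloor(c/3)^2\rho_0^{-3/4}\rfloor$ in (ii). We may take $h=f_{\rm reg}$, since the dual-norm bound in Theorem \ref{thm:reg} holds for all $\eps,\rho$.

Following \cite{CGS}, a function $g$ with $\|g\|_2\le1$ is an \emph{$(R,\tau)$-character of order $k$} if every $\Delta_tg$ is $\tau$-close in $L^2$ to a function of $U^k$-dual norm at most $R$. Our main tool yields the following inverse theorem.

\begin{theorem}[Inverse theorem]\label{thm:inv}
Let $k\ge2$ and $\gamma,\tau\in(0,1/2]$, and let $f$ be $1$-bounded with $\|f\|_{U^{k+1}}\ge\delta>0$. There is an $(R,\tau)$-character $g$ of order $k$, with $\|g\|_2=1$ and $\|g\|_\infty,\|g\|^*_{U^{k+1}}\le(\gamma\delta)^{-C}$, such that
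\[
|\langle f,g\rangle|\ge(1-\gamma)\,\delta^{2^k/(k+1)},\qquad \log R\le C\gamma^{-1}\log^2\tfrac1{\gamma\delta}\,\log\tfrac1{\gamma\delta\tau}.
\]
\end{theorem}

\noindent The correlation is again optimal. Next we extend the character decomposition of \cite[Theorem 1.6]{CGS} to every order. We need no separation between the dominant eigenvalues, and no auxiliary random function.

\begin{theorem}[Character decomposition]\label{thm:char}
In either setting, let $f$ be $1$-bounded, let $\eta\in(0,1/2]$ and $\eps=\eps(i)$, and let $\rho$ be $\eta$-admissible. The range of $P_{\eps,\rho}$ has an orthonormal basis $(v_j)$ of $(R,\eta)$-characters of order $k$, where $\log\log R\le(i+1)\eta^{-C}$. For some $i\le\exp(\eta^{-C})$, the conclusion of Theorem \ref{thm:reg} holds and also $|\langle f,v_j\rangle|\ge\sqrt\rho$ for all such $\rho$ and all $j$.
\end{theorem}

Finally we treat the iteration proposed in \cite[Remark 1.4]{CGS}. Let $H_{\eps_1}=K_{\eps_1}$, and let $H_{\eps_1,\dots,\eps_j}(f)$ be the projection of $f$ to the eigenspaces of $\mathcal H_{\eps_1,\dots,\eps_{j-1}}(\ro f)$ with eigenvalues at least $\eps_j$.

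\begin{theorem}[The iterated algorithm]\label{thm:iter}
Given $k\ge2$ and $\rho_0,\eta\in(0,1/2]$, one can compute a finitely supported distribution of parameters $(\eps_1,\dots,\eps_{k-1},\rho)$, with $\rho\in[\rho_0/2,\rho_0]$, having the following property. For every $Z$ and every $1$-bounded $f$, with probability at least $1-\eta$, the function $H_{\eps_1,\dots,\eps_{k-1},\rho}(f)$ is $\eta$-close in $L^2$ to some $h$ with $\|f-h\|_{U^{k+1}}\le\rho^{(k+1)/2^{k+1}}+\eta$. The output always has $U^{k+1}$-dual norm at most $(\eps_1\cdots\eps_{k-1}\rho)^{-1}$.
\end{theorem}

\begin{remark}
The bounds on the parameters in Theorem \ref{thm:iter} are very weak, and the lower bound in Theorem \ref{thm:param} is proved only in setting (Q). We do not know whether the logarithmic factor in Theorem \ref{thm:param} is needed, nor whether $R$ can be polynomial in Theorem \ref{thm:inv}.
\end{remark}

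\subsection{Connection with earlier work}
The spectral decomposition of every order is known on ultraproduct groups, where it is due to Szegedy \cite{Sz}. That paper sketches a finite version, and the method gives no bounds. The calculus of diagonals, the matrix $[[f]]$ below, and the use of matrix polynomials to isolate eigenvectors come from \cite{CGS}. The norms $A_j$ are semidefinite relatives of the algebra norms of Tao \cite{Tao} and of Host and Kra \cite{HK}. Energy increments and convex duality are used as in \cite{G10}, and first-order conditions for extremal problems with Gowers norms appear in \cite{HK}. Here the role of nilspace theory is taken by a \emph{second-order} condition, which forces a spectral gap (Lemma \ref{lem:gap}).

Quasipolynomial inverse theorems are known on the integers \cite{LSS}, on $\mathbb F_p^n$ in high characteristic \cite{Mi2}, and for the $U^4$-norm on groups of order coprime to $6$ \cite{Mi1}. For nilsequences on arbitrary finite abelian groups, see \cite{CGS2}. These theorems produce far more rigid objects than characters, and Theorem \ref{thm:inv} does not replace them. On $\mathbb F_2^n$ there are also fast randomized algorithms for quadratic decompositions \cite{TW,CBADG}.

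\section{Basic notions}

\noindent We write $d=k+1$ and $e(x)=e^{2\pi ix}$. Note that $\langle M,g\otimes\overline h\rangle=\langle Mh,g\rangle$.

We shall use the following standard fact. Let $\U$ be a compact convex set of functions, invariant under scalars of modulus $1$. Let $\|g\|_2\le1$, and let $y$ be the point of $\U$ nearest to $g$ in $L^2$. Then $\re\langle g-y,y'-y\rangle\le0$ for all $y'\in\U$, whence
\begin{equation}\label{eq:near}
\|y\|_2,\ \|g-y\|_2\le1,\qquad|\langle g-y,y'\rangle|\le1,\qquad\|y-y'\|_2^2\le\|g-y'\|_2^2-\|g-y\|_2^2.
\end{equation}

\subsection{Gowers products and edge matrices}
The \emph{Gowers product} of $(f_\omega)_{\omega\in\{0,1\}^d}$ is
\[
\Lambda=\E_{x\in Z,\,t\in Z^d}\prod_\omega\mathcal C^{|\omega|}f_\omega(x+\omega\cdot t),
\]
where $\mathcal C$ is conjugation. It equals $\|f\|_{U^d}^{2^d}$ when all $f_\omega=f$, and the Gowers--Cauchy--Schwarz inequality states that $|\Lambda|\le\prod\|f_\omega\|_{U^d}$. The symmetries of the cube preserve $\Lambda$ up to conjugation, and they act transitively on edges.

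The \emph{dual function} $D_\omega$ is determined by the identity $\mathcal C^{|\omega|}\Lambda=\langle f_\omega,D_\omega\rangle$ for all $f_\omega$. For adjacent $\omega,\omega'$ we have $D_\omega=B_{\omega\omega'}f_{\omega'}$, where the \emph{edge matrix} $B_{\omega\omega'}=B_{\omega'\omega}^*$ depends only on the other $2^d-2$ functions. For $B=B_{e_d0}$ we have
\begin{equation}\label{eq:edge}
\D_{B,s}(x)=\E_{t\in Z^{d-1}}\prod_{\nu\in\{0,1\}^{d-1}\setminus\{0\}}\mathcal C^{|\nu|}g_{\nu,s}(x+\nu\cdot t),\qquad g_{\nu,s}(x)=f_{\nu0}(x)\overline{f_{\nu1}(x+s)}.
\end{equation}
Let $[[f]]$ be this matrix when all the functions equal $f$. The Gowers product with $w$ at both ends of an edge and $f$ elsewhere is
\[
\langle[[f]]w,w\rangle=\E_{t}\Big|\E_xw(x)\prod_{\nu\ne0}\mathcal C^{|\nu|}f(x+\nu\cdot t)\Big|^2,
\]
so $[[f]]\succeq0$.

Let $S_1=\{0,e_2,\dots,e_d,e_1+e_2+e_3\}$, let $S_2$ be its reflection in the first coordinate, and let $S=S_1\cup S_2$. These two sets are disjoint, so $|S|=2d+2$. Each map $(x,t)\mapsto(x+\omega\cdot t)_{\omega\in S_i}$ is a bijection of $Z^{d+1}$. By the Cauchy--Schwarz inequality,
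\begin{equation}\label{eq:bases}
|\Lambda|\le\prod_{\omega\in S}\|f_\omega\|_2\prod_{\omega\notin S}\|f_\omega\|_\infty.
\end{equation}
For $d=3$ the set $S$ is the whole cube, so $\|\cdot\|_{U^3}\le\|\cdot\|_2$.

\subsection{Higher-order Wiener norms}

\begin{lemma}\label{lem:wiener}
For every $j\ge1$ the following holds.
\begin{enumerate}
\item[(i)] $\|\cdot\|_{A_j}$ is a submultiplicative norm, invariant under shifts and conjugation. It dominates $\|\cdot\|_\infty$ and $\|\cdot\|_{U^{j+1}}^*$, and polynomial phases of degree at most $j$ have norm $1$.
\item[(ii)] $\|\cdot\|_{MA_j}$ is invariant under adjoints and submultiplicative for matrix products, and $\|Bw\|_{A_{j+1}}\le\|B\|_{MA_j}\|w\|_2$.
\item[(iii)] For $1$-bounded families, dual functions in dimension $j+1$ have $A_j$-norm at most $1$, and edge matrices in dimension $j+2$ have $MA_j$-norm at most $1$.
\end{enumerate}
\end{lemma}

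\begin{proof}
Part (i) is standard for $j=1$. For each $j$, part (i) implies (ii), because
\[
\D_{B^*,t}(x)=\overline{\D_{B,-t}(x+t)},\qquad\D_{BB',t}(x)=\E_s\D_{B,t-s}(x+s)\,\D_{B',s}(x),
\]
and $\ro{Bw}\preceq\|w\|_2^2BB^*$.

We now deduce (i) for $j+1$. Let $G\succeq\ro h$ and $G'\succeq\ro{h'}$. The unit ball is convex because $h\mapsto|\langle w,h\rangle|^2$ is convex. Homogeneity and invariance are clear, and $|h(x)|^2\le G(x,x)\le\|G\|_{MA_j}$. By Schur's product theorem, the entrywise product of $G$ and $G'$ dominates $\ro{hh'}$, which gives submultiplicativity. Moreover
\[
|\langle w,h\rangle|^2\le\langle Gw,w\rangle=\E_t\langle\D_{G,t},\Delta_tw\rangle\le\|G\|_{MA_j}\E_t\|\Delta_tw\|_{U^{j+1}}\le\|G\|_{MA_j}\|w\|_{U^{j+2}}^2.
\]
For a phase $h$, take $G=\ro h$.

In dimension $2$, each Fourier coefficient of a dual function is a product of three Fourier coefficients, so Parseval's identity gives the first claim of (iii) for $j=1$. For every $j$ the first claim implies the second by \eqref{eq:edge}. The second implies the first for $j+1$, by (ii).
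\end{proof}

To treat both settings together, we put
\[
\text{(B)}\quad p=\infty,\ \ \|B\|_\A=\|B\|_{MA_{k-1}};\qquad\quad\text{(Q)}\quad p=2,\ \ \|B\|_\A=\max\big(\|B\|_2,\E_t\|\D_{B,t}\|_{A_1}\big).
\]
We write $\|B\|_p$ for the $L^p$-norm of the entries. Note that $\|\cdot\|_{U^d}\le\|\cdot\|_p$ in both cases.

\begin{lemma}\label{lem:norms}
In both settings the following holds.
\begin{enumerate}
\item[(a)] $\|\cdot\|_\A$ is submultiplicative and invariant under adjoints, and $\|B\|_\op\le\|B\|_2\le\|B\|_p\le\|B\|_\A$.
\item[(b)] $\|Bw\|_p\le\|B\|_p\|w\|_2$, $\ \|BXB'\|_p\le\|B\|_p\|X\|_\op\|B'\|_p$, and $\|Bw\|_{U^d}^*\le\|B\|_\A\|w\|_2$.
\item[(c)] Edge matrices formed from functions of $L^p$-norm at most $1$ satisfy $\|B\|_\A\le1$.
\item[(d)] For $\eps\le1$, the matrix $M_\eps$ is self-adjoint, $\|M_\eps\|_p\le1$ and $\|M_\eps\|_\A\le1/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
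Parts (a)--(c) follow from Lemma \ref{lem:wiener}, its proof and the Cauchy--Schwarz inequality, except for two claims in (Q). There, write $\widehat B(t,\xi)=\widehat{\D_{B,t}}(\xi)$, and let $\int$ denote $\E_t\sum_\xi$. By H\"older's inequality and the Gowers--Cauchy--Schwarz inequality,
\[
|\langle Bw,g\rangle|\le\Big(\int|\widehat B|^{4/3}\Big)^{3/4}\Big(\int|\widehat{g\otimes\overline w}|^4\Big)^{1/4}\le\|B\|_\A\|g\|_{U^3}\|w\|_{U^3},
\]
which completes (b). By \eqref{eq:edge}, for an edge matrix $|\widehat B|$ is a product of three functions $a\ge0$, each with $a\le1$ and $\int a^2\le1$. This gives (c).

The denoising operators commute with shifts and conjugation, by uniqueness of minimizers. Hence $M_\eps$ is self-adjoint. Comparison with $0$ shows that the minimizer $h$ satisfies $\eps\|h\|_{A_{k-1}}\le\frac12\|g\|_2^2$. Also $\|K_\eps(g)\|_2\le\|g\|_2$, and (d) follows.
\end{proof}

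\subsection{Structured matrices}

\begin{defn}
A matrix $X$ is \emph{$(R,\tau)$-structured} if $\|X-A\|_p\le\tau$ for some $A$ with $\|A\|_\A\le R$. A function $v$ is \emph{$L$-coherent} if $\ro v$ is $(\tau^{-L},\tau)$-structured for every $\tau\in(0,1/2]$.
\end{defn}

\noindent In setting (B), a unit vector $v$ such that $\ro v$ is $(R,\tau)$-structured is an $(R,\tau)$-character of order $k$.

\begin{lemma}\label{lem:proj}
Let $\eps,\eta,\tau\in(0,1/2]$ and $\rho\ge\eta$. Let $M$ be self-adjoint, with $\|M\|_\op\le1$, with $\|M\|_\A\le1/\eps$, and with no eigenvalue in $(\rho-\eta,\rho+\eta)$. Its spectral projection $P$ for $[\rho,\infty)$ satisfies $\|P\|_p\le\eta^{-2}\|M\|_p^2$ and is $(\eps^{-C\eta^{-2}\log(1/\eta\tau)},\tau\|M\|_p^2)$-structured.
\end{lemma}

\begin{proof}
We have $P=M\psi(M)M$, where $\psi(x)=x^{-2}1_{x\ge\rho}$. This gives the first claim. Let $q(x)$ be the probability that the average of $n$ independent signs of mean $x$ is at least $\rho$, and let $\tilde\psi(x)=q(x)\sum_{j<n}(1-x^2)^j$. By Hoeffding's inequality, on the spectrum of $M$ we have $|\psi-\tilde\psi|\le(n+2\eta^{-2})e^{-n\eta^2/2}$. This is at most $\tau$ for $n=\lceil C\eta^{-2}\log(1/\eta\tau)\rceil$. The polynomial $x^2\tilde\psi(x)=q(x)(1-(1-x^2)^n)$ has degree at most $3n$, no constant term, and coefficients of total modulus at most $4^n$. Hence $\|M\tilde\psi(M)M\|_\A\le\eps^{-5n}$, and Lemma \ref{lem:norms}(b) bounds the error.
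\end{proof}

\section{Higher-order characters from a spectral gap}

\noindent In this section we construct one coherent function by maximizing a Gowers norm. We then spread its coherence to all the vertices of the cube.

\subsection{Maximizers and their dual functions}

\begin{lemma}[Spectral gap]\label{lem:gap}
Let $B\ne0$ be a matrix, and let $w$ maximize $\|Bw\|_{U^d}$ subject to $\|w\|_2=1$. Put $u=Bw$, $\mu=\|u\|_{U^d}^{2^d}$ and $N=\mu^{-1}B^*[[u]]B$. Then $\|N^\ell-\ro w\|_\op\le2^{-\ell}$ for all $\ell\ge1$.
\end{lemma}

\begin{proof}
By the Gowers--Cauchy--Schwarz inequality, the product of any family $(Bw_\omega)$ has modulus at most $\mu\prod\|w_\omega\|_2$. Hence $0\preceq N\preceq I$. As $\langle Nw,w\rangle=1$, we get $Nw=w$.

Let $z\perp w$ be a unit vector. Take $w_\omega=w+se(\phi)z$ at the four vertices of one $2$-face, take $w_\omega=w$ elsewhere, and average over $\phi\in[0,1]$. A term of the expansion survives only if $z$ occupies equally many even and odd vertices. In a $2$-face there are four even--odd pairs, and each is an edge. Therefore
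\[
1+4s^2\langle Nz,z\rangle+O(s^4)\le(1+s^2)^2.
\]
Letting $s\to0$, we obtain $\langle Nz,z\rangle\le1/2$.
\end{proof}

For a function $u$, let $\U_u(R)=\{Bu:\|B\|_\A\le R\}$.

\begin{lemma}\label{lem:module}
Let $f_0=u$, and suppose that $\|f_\nu\|_p\le1$ for all $\nu$. For $\omega\ne0$ and $\sigma\in(0,1/2]$, the function $D_\omega$ is within $L^2$-distance $\sigma$ of $\U_u(\sigma^{-C})$.
\end{lemma}

\begin{proof}
We use induction on $|\omega|$. If $|\omega|=1$ then $D_\omega\in\U_u(1)$. Otherwise, let $\omega'$ be adjacent to $\omega$ with $|\omega'|=|\omega|-1$, and let $B=B_{\omega\omega'}$. By induction there is $R\le\sigma^{-C}$ such that, for every family as in the statement, $D_{\omega'}$ is within $\sigma^2/2$ of $\U_u(R)$.

Let $y$ be the point of $\U_u(2R/\sigma^2)$ nearest to $f_{\omega'}$, and let $z=f_{\omega'}-y$. By \eqref{eq:near} we have $\|z\|_2\le1$, and $|\langle z,y'\rangle|\le\sigma^2/2$ for $y'\in\U_u(R)$. Now $\|Bz\|_p\le1$, and $B^*Bz$ is the dual function at $\omega'$ once $f_\omega$ is replaced by $Bz$. Thus $\|Bz\|_2^2=\langle z,B^*Bz\rangle\le\sigma^2$. Since $D_\omega=By+Bz$ and $By\in\U_u(2R/\sigma^2)$, the claim follows.
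\end{proof}

\subsection{The sharp inverse inequality}

\begin{proposition}\label{prop:key}
There is $C_1=C_1(k)$ such that the following holds. Let $\gamma,\eta\in(0,1/2]$, let $\alpha,\beta\in(0,1]$, and let $\|r\|_p\le1$. Put $L=C_1\gamma^{-1}\log^2(1/\eta)$. Suppose that every $L$-coherent $v$ with $\|v\|_p,\|v\|_{U^d}^*\le1$ satisfies
\[
|\langle r,v\rangle|\le\alpha\|v\|_2+\eta^{C_1}\qquad\text{and, if $k\ge3$, also}\qquad|\langle r,v\rangle|\le\beta\|v\|_1+\eta^{C_1}.
\]
Then $(1-\gamma)\|r\|_{U^d}^{2^d}\le(\alpha^{2d}\beta^{2^d-2d-2}+\eta)\|r\|_2^2$.
\end{proposition}

\begin{proof}
Let $G=[[r]]$ and $\lambda=\|G\|_\op\le1$. As $\|r\|_{U^d}^{2^d}\le\lambda\|r\|_2^2$, it suffices to bound $(1-\gamma)\lambda$. We may assume that $\lambda>\eta$.

We first find a coherent function on which $G$ nearly attains its norm. Apply Lemma \ref{lem:gap} to $B=\lambda^{-n}G^{n+2}$, where $n=\lceil2^{d+1}\gamma^{-1}\log(1/\eta)\rceil$. By Lemma \ref{lem:norms} we have $\|B\|_p\le1$ and $\|B\|_\A\le\eta^{-n}$, so $\|u\|_p\le1$. A top unit eigenvector $w_0$ of $G$ satisfies $\lambda=\langle Gw_0,w_0\rangle\le\|w_0\|_{U^d}^2$. Thus $\|u\|_{U^d}\ge\|Bw_0\|_{U^d}\ge\eta^3$. Since $\|[[u]]\|_\op\le1$, we get $\|u\|_2^2\ge\mu\ge\eta^{3\cdot2^d}$.

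Put $m_j=\langle(G/\lambda)^jw,w\rangle$. Then $m_{2n+4}\ge\|u\|_2^2\ge\mu$, and $m_{j+1}/m_j\ge m_j^{1/j}$ by H\"older's inequality. Therefore
\begin{equation}\label{eq:rayleigh}
\frac{\langle Gu,u\rangle}{\|u\|_2^2}=\lambda\,\frac{m_{2n+5}}{m_{2n+4}}\ge\lambda\mu^{1/(2n+4)}\ge(1-\gamma)\lambda.
\end{equation}
If $v=B'u$ with $\|B'\|_\A\le1$, then $\ro v$ is within $2^{-\ell}$ in $L^p$ of $(B'B)N^\ell(B'B)^*$. This matrix has $\A$-norm at most $\eta^{-2n}(\eta^{-2n}/\mu)^\ell$. So for large $C_1$ the hypothesis applies to every $v\in\U_u(1)$.

Now place $u/\|u\|_2$ at the vertices $0,e_1\in S$, and $r$ at the others. By \eqref{eq:rayleigh}, the Gowers product is at least $(1-\gamma)\lambda\ge\eta/2$. Visit the remaining vertices $\omega$ in turn. Let $D$ be the current dual function at $\omega$, so that the current product has modulus $|\langle r,D\rangle|$. Replace $r$ at $\omega$ by $D/\|D\|_2$ if $\omega\in S$, and by the sign $D/|D|$ otherwise (the second case occurs only for $k\ge3$). The product becomes $\|D\|_2$ or $\|D\|_1$ respectively.

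As $\|r\|_p\le1$, the modulus of the product never decreases. Hence $\|D\|_2\ge\eta/2$ at each step, and inductively all the functions have $L^p$-norm at most $\eta^{-C}$. By Lemma \ref{lem:module} and rescaling, $D$ is within $2^{-d-2}\eta$ of $\eta^{-C}\U_u(1)$, with $C$ independent of $C_1$. For large $C_1$ the hypothesis gives
\[
|\langle r,D\rangle|\le\alpha\|D\|_2+2^{-d}\eta\quad(\omega\in S),\qquad|\langle r,D\rangle|\le\beta\|D\|_1+2^{-d}\eta\quad(\omega\notin S).
\]
There are $2d$ steps of the first kind and $2^d-2d-2$ of the second. The final product is at most $1$ by \eqref{eq:bases}. So the initial product is at most $\alpha^{2d}\beta^{2^d-2d-2}+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
In setting (B), take $r=f$, $\alpha=(1-\gamma)\delta^{2^k/(k+1)}$, $\beta=1$ and $\eta=\gamma\delta^{2^d}/4$. The conclusion of Proposition \ref{prop:key} fails, and its hypothesis involving $\beta$ is trivially true. Hence some test function $v$ satisfies $|\langle f,v\rangle|>\alpha\|v\|_2+\sigma$, where $\sigma=\eta^{C_1}$. In particular $\|v\|_2>\sigma$. For $g=v/\|v\|_2$, the matrix $\ro g$ is $(\sigma^{-2}(\tau\sigma^2)^{-L},\tau)$-structured, and all the claims follow.
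\end{proof}

\begin{example}\label{ex:sharp}
Fix $m$, let $q\to\infty$ through primes, and let $f(a,y)=e(ay^k/q)$ on $\mathbb Z_m\times\mathbb Z_q$, where $0\le a<m$. Let $f_a$ be the restriction of $f$ to the $a$-th coset of $\mathbb Z_q$, and let $X=\sum_a\ro{f_a}$. Then $X$ is $1$-bounded, $\|X\|_\op=1/m$, and $\|X\|_\A\le m$ by Lemma \ref{lem:wiener}(i).

Phases of degree exactly $k$ on $\mathbb Z_q$ have $U^k$-norm $o(1)$. Hence so do all diagonals of $\ro f-X$. For the same reason only cubes inside one coset matter, so $\|f\|_{U^d}^{2^d}=m^{-d}+o(1)$. Comparing the minimizer $M_\eps$ with $X$ now gives $\|M_\eps-X\|_2^2\le2\eps m+o(1)$. Thus $P_{\eps,\rho}f=0$ whenever $\rho>1/m$ is fixed, $\eps$ is small and fixed, and $q$ is large. This shows that Theorem \ref{thm:reg} is sharp. Likewise every unit $(R,\tau)$-character $g$, with $R$ fixed, satisfies $|\langle f,g\rangle|^2\le1/m+\tau+o(1)$. So Theorem \ref{thm:inv} is sharp.
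\end{example}

\section{Spectral regularization of every order}

\subsection{Stable parameters}
Let $F=\ro f$. The matrix $M_\eps$ minimizes $\frac12\|F-X\|_2^2+\eps\,\E_t\|\D_{X,t}\|_{A_{k-1}}$, over $1$-bounded $X$ in (B) and over all $X$ in (Q). The minimum $E(\eps)\in[0,1/2]$ is nondecreasing in $\eps$. By strong convexity,
\begin{equation}\label{eq:convex}
\|M_\eps-M_{\eps'}\|_2^2\le2\big(E(\eps)-E(\eps')\big)\qquad(\eps'\le\eps).
\end{equation}
We call $\eps$ \emph{$(R,\tau)$-stable} if $|\langle F-M_\eps,A\rangle|\le\tau$ whenever $\|A\|_p\le1$ and $\|A\|_\A\le R$. In that case, if $\tau\le1$, every $(R,\tau')$-structured $X$ satisfies
\begin{equation}\label{eq:stable}
|\langle F-M_\eps,X\rangle|\le\tau(1+\|X\|_p)+3\tau'.
\end{equation}

\begin{lemma}\label{lem:stable}
Let $\eps,\tau\in(0,1/2]$ and $R\ge1/\eps$. If $\eps$ is not $(R,\tau)$-stable, then $E(\eps')\le E(\eps)-\tau^2/4$ for all $\eps'\le R^{-\tau^{-C}}$. Hence, for $L\ge1$, the number $\eps(i)$ is $(\eps(i)^{-L},\tau)$-stable for all but $C\tau^{-2}\log(L/\tau)$ indices $i$.
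\end{lemma}

\begin{proof}
Let $A$ witness the instability, with $\langle F-M_\eps,A\rangle>\tau$. Then $X=M_\eps+\tau A$ satisfies $\|F-X\|_2^2\le\|F-M_\eps\|_2^2-\tau^2$ and $\|X\|_\A\le2R$. This proves the first claim in (Q).

In (B), let $\pi$ be the nearest-point retraction of $\mathbb C$ to the unit disc, and let $\pi_n$ be its Bernstein polynomial of bidegree $(n,n)$ on $[-2,2]^2$. On this square $|\pi_n|\le1$ and $|\pi_n-\pi|\le Cn^{-1/2}$. Apply $\pi_n$ to the entries of $X$, with $n=\lceil C\tau^{-4}\rceil$. We get a $1$-bounded matrix $X'$, with $\|X'\|_\A\le(1+R)^{2n}$ by Lemma \ref{lem:wiener}(i). Since $|F-\pi(X)|\le|F-X|$ entrywise, we have $\|F-X'\|_2^2\le\|F-X\|_2^2+\tau^2/4$. The first claim follows, as $\eps'(1+R)^{2n}\le\tau^2/8$.

Finally let $w=\lceil C\log(L/\tau)\rceil$. Each exceptional $i$ satisfies $E(\eps(i+w))\le E(\eps(i))-\tau^2/4$. So each residue class modulo $w$ contains at most $2\tau^{-2}$ of them.
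\end{proof}

\subsection{The structured part}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Write $M=M_\eps$, $Q=I-P$ and $r=Qf$. We have $Pf=My$ for some $y$ with $\|y\|_2\le1/\rho$, so Lemma \ref{lem:norms} gives the dual-norm bound. By Lemma \ref{lem:proj}, the operator $Q$ has norm at most $b=2\eta^{-2}$ on $L^p$.

We shall apply Proposition \ref{prop:key} to $r/b$, with $\alpha=\sqrt\rho/b$, with $\beta=1/b$, and with both small parameters equal to $\eta_1=\frac14(\eta/b)^{2^d}$. Let $\tau$ be a sufficiently high power of $\eta$, and let $v$ be a test function in that proposition. Approximate $\ro v$ and $P$ to within $\tau$ by matrices $A$ and $\tilde P$, using coherence and Lemma \ref{lem:proj}. Then $X=\ro{Qv}$ is within $Cb^2\tau$ in $L^p$ of $(I-\tilde P)A(I-\tilde P)$. Hence $X$ and $P$ are $(R,Cb^2\tau)$-structured, with $R=\eps^{-\eta^{-C}}$.

By Lemma \ref{lem:stable}, after discarding $\eta^{-C}$ indices we may assume that $\eps$ is $(R,\tau)$-stable. Then \eqref{eq:stable} gives
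\[
|\langle r,v\rangle|^2=\langle F,X\rangle\le\langle MQv,Qv\rangle+Cb^2\tau.
\]
We have $\langle MQv,Qv\rangle\le\rho\|v\|_2^2$. In (B) we also have $\langle MQv,Qv\rangle\le\langle Mv,v\rangle\le\|v\|_1^2$, because $PMP\succeq0$ and $M$ is $1$-bounded. So Proposition \ref{prop:key} applies. As $\|r\|_2\le1$, it yields $(1-\eta_1)\|r\|_{U^d}^{2^d}\le\rho^d+\eta_1b^{2^d}$. Hence $\|r\|_{U^d}^{2^d}\le\rho^d+\eta^{2^d}$, which gives the stated bound.

If $P$ has rank $m\ge1$, then \eqref{eq:stable} gives $m(\rho+\eta)\le\langle M,P\rangle\le\|Pf\|_2^2+\eta$. Thus $m\rho\le1$.
\end{proof}

\subsection{Characters in the dominant eigenspace}

\begin{proof}[Proof of Theorem \ref{thm:char}]
As $f$ is $1$-bounded, we have $\|M_\eps\|_{MA_{k-1}}\le1/\eps$ in both settings. We may therefore use the norms of (B) for the first claim. Let $P_1=P_{\eps,\rho}$, which has rank $m\le\eta^{-2}$. Let $v_j$ maximize the $U^d$-norm among unit vectors in the range of $P_j$, and put $P_{j+1}=P_j-\ro{v_j}$.

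By Lemma \ref{lem:wiener}(ii) we have $\|v_j\|_{A_k}\le1/(\eps\eta)$. So $\|v_j\|_\infty\le1/(\eps\eta)$ and $\|v_j\|_{U^d}\ge\eps\eta$. Let $G_j=[[v_j]]/\|v_j\|_{U^d}^{2^d}$. For $T=\lceil C\log(1/\eps\eta)\rceil\ge3$, the quantities $\|P_1\|_\infty^2$, $\|P_j\|_\infty=\|P_1P_jP_1\|_\infty$ and $\|G_j\|_\A$ are at most $2^{T-2}$.

For $\ell\ge T$, let $c_j(\ell)$ be the least $a\ge1$ such that $P_j$ is $(2^a,2^{-\ell})$-structured. Lemma \ref{lem:proj} gives $c_1(\ell)\le C\eta^{-2}T\ell$. Lemma \ref{lem:gap} with $B=P_j$, together with Lemma \ref{lem:norms}(b), gives
\[
\|(P_jG_jP_j)^{2\ell}-\ro{v_j}\|_\infty\le\|P_1\|_\infty^2\,2^{-2\ell}\le2^{-\ell-2}.
\]
Replace each factor $P_j$ by an approximant with error $2^{-8T\ell}$. This changes the product by at most $4\ell\,2^{6T\ell-8T\ell}\le2^{-\ell-2}$. Hence both $\ro{v_j}$ and $P_{j+1}$ are $(2^a,2^{-\ell})$-structured, with $a=8T\ell\,c_j(8T\ell)$. Iterating, we find that each $\ro{v_j}$ is $(R,2^{-T})$-structured with $\log R\le C\eta^{-2}(8T)^{Cm^2}$. As $T\le C2^i/\eta$, the first claim follows.

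Take $R$ with $\log\log R=(i+1)\eta^{-C}$, and let $\tau\le\eta^3/4$ be as in the previous proof. Apply Lemma \ref{lem:stable} along the sequence $i_0=0$, $i_{n+1}=\lceil(i_n+1)\eta^{-C'}\rceil$, with $C'$ large. Within $2\tau^{-2}$ steps we meet an index $i\le\exp(\eta^{-C})$ for which $\eps(i)$ is $(R,\tau)$-stable. Theorem \ref{thm:reg} holds for this index. Since $\|v_j\|_p\le1/\eta$, inequality \eqref{eq:stable} gives $|\langle f,v_j\rangle|^2\ge\langle M_\eps v_j,v_j\rangle-\eta\ge\rho$.
\end{proof}

\subsection{The iterated algorithm}

\begin{proof}[Proof of Theorem \ref{thm:iter}]
We work in (B). The operators $H=H_{\eps_1,\dots,\eps_j}$ commute with shifts and conjugation, and satisfy $\re\langle g-Hg,Hg\rangle\ge0$. For $1$-bounded $g$, Lemma \ref{lem:wiener}(ii) gives inductively $\|Hg\|_{A_j}\le(\eps_1\cdots\eps_j)^{-1}$. This proves the last claim of the theorem.

We use induction on $k$, through the following statement: for each $\delta>0$ there is a distribution of $(\eps_1,\dots,\eps_{k-1})$ such that $\E\|g-Hg\|_{A_{k-1}}^*\le\delta$ for every $1$-bounded $g$. For $k=2$, take $\eps_1=\delta$. For $k>2$ it follows from the theorem for $k-1$, since $\|\cdot\|_{A_{k-1}}^*\le\min(\|\cdot\|_{U^k},\|\cdot\|_2)$.

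Let $\eta'=\eta\rho_0^3/200$, let $\tau>0$ be small, and let $n=\lceil\tau^{-2}\rceil$. We construct intervals of indices $I_1<\dots<I_{n+1}$, independently of $f$. Each is so long that at most a proportion $\tau$ of it is exceptional in Theorem \ref{thm:reg} for $\eta'$. Given $I_a$, let $\mu_a$ be the above distribution for $\delta=\tau\eps(\max I_a)$. Let $S_a\ge1$ be an a priori bound for $\|\mathcal H(F)\|_\A+\|M_{\eps(i)}\|_\A$, over the support of $\mu_a$ and $i\in I_a$. By Lemma \ref{lem:stable}, we can take $I_{a+1}$ so long that $\eps(i)$ is $(1,\tau/S_a)$-stable for all but a proportion $\tau$ of its elements $i$.

Choose $a\le n$, $i\in I_a$ and $i'\in I_{a+1}$ uniformly, and draw the parameters from $\mu_a$. With $X=\mathcal H(F)$, $M=M_{\eps(i)}$ and $M'=M_{\eps(i')}$, we have
\[
\|X-M\|_2^2=\re\big(\langle X-F,X\rangle+\langle F-X,M\rangle+\langle F-M',X-M\rangle+\langle M'-M,X-M\rangle\big).
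\]
All four matrices have $L^2$-norm at most $1$. The first term is nonpositive. The second has mean at most $\tau$, by the choice of $\mu_a$. The third has mean at most $5\tau$, by stability. By \eqref{eq:convex} and telescoping in $a$ we have $\E\|M-M'\|_2^2\le1/n$, so the fourth has mean at most $2\tau$. Thus $\E\|X-M\|_2^2\le8\tau$.

Now choose $\rho$ uniformly from a maximal grid of spacing $2\eta'$ in $[\rho_0/2,\rho_0]$. At most $16\rho_0^{-2}$ grid points fail to be $\eta'$-admissible for $M$, and this is a proportion at most $\eta/3$. For admissible $\rho$, the Davis--Kahan theorem \cite{DK} shows that the spectral projections of $X$ and $M$ for $[\rho,\infty)$ differ by at most $C\|X-M\|_\op/\eta'$ in operator norm. For small $\tau$, Markov's inequality and Theorem \ref{thm:reg} give the result with $h=P_{\eps(i),\rho}f$.
\end{proof}

\section{The denoising parameter in the quadratic case}

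\noindent We now work in (Q), with the notation $\widehat B$ and $\int$ from the proof of Lemma \ref{lem:norms}.

\subsection{Counting the bad parameters}
The energy $E(\eps)$ is too coarse to give the sharp exponent. We shall instead follow the energy of $f$ near finitely many coherent functions, chosen in advance as witnesses of failure.

\begin{proof}[Proof of Theorem \ref{thm:param}(i)]
Call $i$ \emph{bad} if the conclusion fails for some admissible $\rho$. We may assume that $\eta$ is smaller than an absolute constant. Let $w=\lceil C_2\log(1/\eta)\rceil$, with $C_2$ large, and let $W=2^w$. Consider bad indices $2w\le i_1<\dots<i_n$ with gaps at least $2w$. It suffices to show that $n\le C\theta^{-2}\log(1/\eta)$. As this bound is less than $\eta^{-3}-1$, we may assume that $n\le\eta^{-3}$.

\smallskip\noindent\emph{Step 1: witnesses.} Let $\mathcal S$ be the compact set of $L$-coherent unit vectors, where $L=\eta^{-C}$. Consider Proposition \ref{prop:key} with $\gamma=1/2$ and with $\eta^3$ in place of $\eta$. Each of its test functions is a multiple of an element of $\mathcal S$, or has $L^2$-norm below $\eta^{3C_1}$.

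Let $i$ be bad, with corresponding $\rho$, and let $r=f-P_{\eps(i),\rho}f$. Let $z$ be the point nearest to $r$ in the convex set $\Omega=\{z:|\langle z,v\rangle|\le\sqrt{2\rho}\text{ for all }v\in\mathcal S\}$. Then $\|z\|_2\le1$, and the proposition gives $\|z\|_{U^3}^8\le18\rho^3$. As $18^{1/8}<3/2$, we get $\|r-z\|_2\ge\|r-z\|_{U^3}>\theta$.

Let $y_0=(r-z)/\|r-z\|_2$. The maximum of $\re\langle\cdot,y_0\rangle$ on $\Omega$ is attained at $z$. Write it as $s\sqrt{2\rho}$, so that $0<s\le\eta^{-1/2}$. Then $\re\langle r,y_0\rangle>s\sqrt{2\rho}+\theta$, and by the bipolar theorem $y_0/s$ lies in the convex hull of $\mathcal S$. Sampling $\ell=\lceil4\eta^{-3}\rceil$ independent terms from this convex combination (Maurey's argument) approximates $y_0$ to within $s/\sqrt\ell\le\eta/2$. We obtain $y$, equal to $s/\ell$ times a sum of $\ell$ elements of $\mathcal S$, with
\begin{equation}\label{eq:witness}
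\|y\|_2\le2,\qquad\re\langle r,y\rangle\ge s\sqrt{2\rho}+\theta/2.
\end{equation}
Let $v_1,\dots,v_m$ list the elements of $\mathcal S$ used for $i_1,\dots,i_n$. Then $m\le\eta^{-7}$.

\smallskip\noindent\emph{Step 2: clusters.} Let $R\ge2^W$. Join $j$ and $j'$ if $|\langle Bv_{j'},v_j\rangle|\ge R^{-3}$ for some $B$ with $\|B\|_\A\le1$. We call the connected components \emph{$R$-clusters}. They can only merge as $R$ grows. For a cluster $\Gamma$ let
\[
\U_\Gamma(R)=\sum_{j\in\Gamma}\U_{v_j}(R),\qquad E_\Gamma(R)=\max_{g\in\U_\Gamma(R)}\big(\|f\|_2^2-\|f-g\|_2^2\big)\ge0.
\]
For distinct $R$-clusters $\Gamma,\Gamma'$, elements of $\U_\Gamma(R)$ and $\U_{\Gamma'}(R)$ have inner product of modulus at most $|\Gamma||\Gamma'|/R$. Let $R'\ge R$ and let $\Gamma$ be an $R'$-cluster. Adding up maximizers, with $\Gamma'$ running over $R$-clusters, we get
\begin{equation}\label{eq:super}
\sum_{\Gamma'}E_{\Gamma'}(R)\le2,\qquad\sum_{\Gamma'\subset\Gamma}E_{\Gamma'}(R)\le E_\Gamma(R')+m^2/R.
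\end{equation}
We also claim that, for every $R$-cluster $\Gamma'$,
\begin{equation}\label{eq:cluster}
\ro g\ \text{ is $(R^{W-2},1/R)$-structured for all }g\in\U_{\Gamma'}(R).
\end{equation}
Indeed, write $V_j=\ro{v_j}$. A simple path from $j$ to $j'$ gives a product $V_jB_1V_{j_1}B_2\cdots V_{j'}=\zeta\,v_j\otimes\overline{v_{j'}}$, where $|\zeta|\ge R^{-3m}$ and there are at most $m$ factors $V$. Approximate each of these to within $R^{-10m}$, using coherence. This shows that $v_j\otimes\overline{v_{j'}}$ is $(R^{3m+10Lm^2},m2^mR^{-7m})$-structured. Expanding $\ro g$ proves \eqref{eq:cluster}, provided that $W\ge20Lm^2+2$.

\smallskip\noindent\emph{Step 3: the total increment.} Let $R_a=1/\eps(i_a-w)$ for $a\le n$, and let $R_{n+1}=1/\eps(i_n+w)$. Inside each $R_{a+1}$-cluster $\Gamma$, pick an $R_a$-cluster $\Gamma^*$ of largest cardinality. Put
\[
\beta_\Gamma=\big(E_\Gamma(R_{a+1})-E_{\Gamma^*}(R_a)\big)^{1/2},\qquad\Psi_a=\sum_{R_a\text{-clusters }\Gamma'}E_{\Gamma'}(R_a)\log_2(2|\Gamma'|).
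\]
Every other $R_a$-cluster in $\Gamma$ has at most $|\Gamma|/2$ elements, so its logarithmic weight increases by at least $1$. With \eqref{eq:super}, this gives $\sum_\Gamma\beta_\Gamma^2\le\Psi_{a+1}-\Psi_a+m^4/R_a$. We also have $0\le\Psi_a\le2\log_2(2m)$. It therefore suffices to prove that $\sum_\Gamma\beta_\Gamma^2\ge c\theta^2$ for each $a$.

\smallskip\noindent\emph{Step 4: approximate eigenvectors.} Fix $a$, with its $\rho$ and $y$ from Step 1. Write $R=R_a$, $R'=R_{a+1}$, $\eps=\eps(i_a)$, $M=M_\eps$ and $Q=I-P_{\eps,\rho}$. Thus $\eps=R^{-W}$ and $R'\ge\eps^{-W}$. For an $R'$-cluster $\Gamma$, let $g\in\U_{\Gamma^*}(R)$ and $g_\Gamma\in\U_\Gamma(R')$ be the points nearest to $f$, and let $f'=f-g_\Gamma$. By \eqref{eq:near}, these three functions have norm at most $1$, and
\begin{equation}\label{eq:far}
\|g-g_\Gamma\|_2\le\beta_\Gamma,\qquad|\langle f',v\rangle|\le T/R'\quad\text{for all }T>0\text{ and }v\in\U_\Gamma(T).
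\end{equation}
Let $h=Mg-\|g\|_2^2g\in\U_\Gamma(2R/\eps)$ and $X=h\otimes\overline g$. Then $\|h\|_2\le2$ and $\|h\|_2^2=\langle M-\ro g,X\rangle$. We split $M-\ro g$ as
\[
\big(\K_\eps(F)-\K_\eps(\ro{g_\Gamma})\big)+\big(\K_\eps(\ro{g_\Gamma})-\K_\eps(\ro g)\big)+\big(\K_\eps(\ro g)-\ro g\big).
\]
On each Fourier coefficient $x$, the operator $\K_\eps$ acts as a $1$-Lipschitz map that moves $x$ by $\min(|x|,\eps)$. So the second term has $L^2$-norm at most $\beta_\Gamma(2\|g\|_2+\beta_\Gamma)$. By \eqref{eq:cluster}, the third has $L^2$-norm at most $1/R+(\eps R^{W-2})^{1/2}=2/R$. The first term contributes at most $\int|\widehat Y||\widehat X|$, where $Y=F-\ro{g_\Gamma}=f'\otimes\overline f+g_\Gamma\otimes\overline{f'}$.

For any $f_1,f_2$, Parseval's identity shows that $\int|\widehat{f_1\otimes\overline{f_2}}|^2|\widehat X|^2$ is a Gowers product of $f_1,f_1,f_2,f_2,h,h,g,g$, in which $f_1$ is adjacent to $h$ and $f_2$ is adjacent to $g$. For the two summands of $Y$, it thus equals $|\langle f',Bh\rangle|$ with $\|B\|_\A\le2$, or $|\langle f',Bg\rangle|$ with $\|B\|_\A\le4$. By \eqref{eq:far},
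\[
\int|\widehat Y|^2|\widehat X|^2\le\frac{16R}{\eps R'}.
\]
By \eqref{eq:cluster}, the matrix $X=(M-\|g\|_2^2I)(\ro g)$ is within $2/R$ of some $A$ with $\int|\widehat A|\le\eps^{-2}$. The set $\Sigma=\{|\widehat A|\ge\eps^3\}$ has measure at most $\eps^{-5}$. Off $\Sigma$, the function $\widehat X$ has $L^2$-norm at most $2/R+\eps^{1/2}\le3/R$. The Cauchy--Schwarz inequality on $\Sigma$ and on its complement gives
\[
\int|\widehat Y||\widehat X|\le4\eps^{-3}(R/R')^{1/2}+6/R\le7/R.
\]
Altogether, $\|h\|_2\le\|g\|_2\,\beta_\Gamma(2\|g\|_2+\beta_\Gamma)+O(R^{-1/2})$.

On the range of $Q$, the eigenvalues of $M$ are less than $\rho$. So if $\|g\|_2\ge\max(\sqrt{2\rho},\beta_\Gamma)$, then $\|Qg\|_2\le2\|h\|_2/\|g\|_2^2\le6\beta_\Gamma+O(\eta^2)$. Otherwise we use $\|Qg\|_2\le\|g\|_2$. In both cases
\begin{equation}\label{eq:local}
\|Qg_\Gamma\|_2\le\sqrt{2\rho}+7\beta_\Gamma+O(\eta^2).
\end{equation}

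\smallskip\noindent\emph{Step 5: conclusion.} By coherence, each $v_j$ is within $1/R$ of $\U_{v_j}(R^L)$. So $|\langle v_j,v_{j'}\rangle|\le2/R$ when $j,j'$ lie in different $R'$-clusters. If $C_2$ is large, Lemma \ref{lem:proj} also shows that $Qv_j$ is within $O(\eta^2)$ of $\U_{v_j}(\eta^2R')$. By \eqref{eq:far} we then have $\langle f-g_\Gamma,Qv_j\rangle=O(\eta^2)$ for $j\in\Gamma$.

Split $y=\sum_\Gamma y_\Gamma$ according to the $R'$-clusters. Then $\sum\|y_\Gamma\|_2\le s$ and $\sum\|y_\Gamma\|_2^2\le4+2s^2/R\le5$. By \eqref{eq:witness} and \eqref{eq:local},
\[
s\sqrt{2\rho}+\theta/2\le\sum_\Gamma\|Qg_\Gamma\|_2\|y_\Gamma\|_2+O(\eta^{3/2})\le s\sqrt{2\rho}+7\Big(5\sum_\Gamma\beta_\Gamma^2\Big)^{1/2}+O(\eta^{3/2}).
\]
As $\theta\ge\eta$ and $\eta$ is small, this gives $\sum_\Gamma\beta_\Gamma^2\ge c\theta^2$.
\end{proof}

\subsection{A function that defeats many parameters}
The matrix $M_\eps$ need not be positive semidefinite, and we shall arrange for a negative eigenvector to carry part of the structure of $f$.

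\begin{proof}[Proof of Theorem \ref{thm:param}(ii)]
Let $\kappa>0$ be a small absolute constant. By Bertrand's postulate there are primes $p_a=n_a+1$, for $1\le a<J$, such that $n_1\ge16\kappa^{-4}$ is an absolute constant and $n_a^{3/2}\le n_{a+1}\le4n_a^{3/2}\le\kappa^2n_a^2$. In particular $n_{J-1}\ge\exp((3/2)^J)$. On $\mathbb F_{p_a}^2$ let
\[
g_a(z_1,z_2)=n_a^{-1/2}\sum_{s\ne0}e\big((s^3+z_2s^2+z_1s)/p_a\big).
\]
Then $\E g_a=0$ and $\|g_a\|_2=1$. Weil's bound $2\sqrt{p_a}$ for complete cubic sums \cite{We} gives $|g_a|\le3$. Regard each $g_a$ as a function on $Y=\prod_a\mathbb F_{p_a}^2$. Put $f_0=n_1^{-1/2}$, and $f_a=1+g_a$ for $a\ge1$. Let $q$ be a prime, large in terms of $J$ and $\eta$, and let $\phi_a(y)=e(ay^2/q)$. On $Z=\mathbb Z_J\times\mathbb Z_q\times Y$ we define the $1$-bounded function
\[
f(a,y,z)=\tfrac14\phi_a(y)f_a(z)\qquad(0\le a<J).
\]

Let $\eps\ge1/n_{J-1}$ and $\eps'=16J\eps$, and consider $t=(t_1,t_2,t_3)\in Z$. If $t_1\ne0$, the Gauss-sum bound shows that all Fourier coefficients of $\Delta_tf$ have modulus at most $q^{-1/2}<\eps$. Hence $M_\eps$ is exactly block diagonal with respect to $a$. Write its action on the $a$-th block as $(16J)^{-1}M_a$, where $M_a$ is a matrix on $\mathbb Z_q\times Y$. If $t_1=0$ and $t_2\ne0$, then different blocks of $\Delta_tf$ have different frequencies $2at_2$ in $y$, so they are denoised separately. Therefore
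\[
\|M_a-(\ro{\phi_a})\,\K_{\eps'}(\ro{f_a})\|_2=O_J(q^{-1/2}),
\]
where the product is entrywise.

Let $Q_a$ be the spectral projection of $M_a$ for $(-\infty,16J\rho)$, and let $r=f-P_{\eps,\rho}f$. The indicator $1_a$ of a block is an average of linear phases, so
\begin{equation}\label{eq:block}
\|r\|_{U^3}\ge\|1_ar\|_{U^3}=J^{-1/2}\|r(a,\cdot)\|_{U^3}\ge\tfrac14J^{-1/2}\,|\langle Q_a(\phi_af_a),\phi_a\rangle|.
\end{equation}
If $\eps'\ge1/n_1$, then $\K_{\eps'}(\ro{f_0})=0$, so $Q_0=I$ for large $q$. Then \eqref{eq:block} with $a=0$ gives the result.

Otherwise there is $a\ge2$ with $1/n_a\le\eps'<1/n_{a-1}\le\kappa n_a^{-1/2}$. The nonzero differences of points of the parabola $\{(s,s^2)\}$ are distinct. So in
\[
\Delta_tf_a=1+g_a(\cdot+t)+\overline{g_a}+\Delta_tg_a,
\]
the nonzero frequencies of the last term meet no others. Their coefficients have modulus $1/n_a$, and $K_{\eps'}$ removes them. Each of the other $2n_a+1$ coefficients moves by at most $\eps'$, and $\E_t|\E\Delta_tg_a|^2=1/n_a\le\kappa^2$. Hence $M_a$ is within $4\kappa$ in $L^2$ of the operator with matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ on the orthonormal pair $u_1=\phi_a$, $u_2=\phi_ag_a$.

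The eigenvalues of this matrix are $\varphi=\frac{1+\sqrt5}2$ and $-1/\varphi$, the latter with eigenvector $u_1-\varphi u_2$. Both lie at distance more than $0.6$ from the threshold $16J\rho\in(0,1]$. So, up to errors $O(\kappa)$, the projection $Q_a$ kills the first eigenvector and fixes the second. Thus
\[
\langle Q_a(u_1+u_2),u_1\rangle=\frac{1-\varphi}{1+\varphi^2}+O(\kappa),
\]
which has modulus at least $1/10$ for small $\kappa$. Now \eqref{eq:block} completes the proof.
\end{proof}

\begin{remark}\label{rem:uniform}
Given any single $\eps$, take $J=3$, and if $\eps'<1/n_1$ choose instead $n_2\in[1/\eps',4/\eps']$. The same proof gives a $1$-bounded $f$ with $\|f-P_{\eps,\rho}f\|_{U^3}\ge c$ for all $\rho\in[\eta,1/48]$. So $\eps$ must depend on $f$.
\end{remark}

\begin{remark}
The double exponential is the cost of projecting only once. Suppose that $\|f\|_2\le1$ and $\|f\|_{U^3}>\delta$, and take $\eps=\rho=\delta^8/3$. Since $x^4\le x\max(x-\eps,0)+\eps x^2$ on $[0,1]$, we have
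\[
\delta^8<\int|\widehat F|^4\le\langle M_\eps f,f\rangle+\eps\le\|P_{\eps,\rho}f\|_2^2+\rho+\eps.
\]
Hence, if the algorithm is applied repeatedly to the residual, the $U^3$-norm drops to at most $\delta$ within $3\delta^{-8}$ rounds. The sum of the outputs has dual norm at most $27\delta^{-24}$.
\end{remark}

\end{document}
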